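# Asymptotic efficiency for stochastic equations with multiplicative stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local asymptotic mixed normality (LAMN), jointly in the drift, scale and stability index, for stable-driven stochastic equations with state-dependent scale, observed at high frequency on a fixed interval. We also show that a global maximiser of the stable quasi-likelihood is asymptotically efficient. The results hold in every dimension and for every index in (0,2). They allow Hölder coefficients, tempered or truncated noise, and state-dependent indices. The main step is to show that the whole sample is close in total variation to an explicit Euler-type chain. The Hölder exponents required for this step are sharp.

## 1. Introduction

Let $Z$ be an $\alpha$-stable Lévy process, $0<\alpha<2$, and suppose that the solution of

$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t \tag{1}$$

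is observed at the times $j/n$, $0\le j\le n$. How accurately can one estimate $\alpha$ and the parameters of $b$ and $\sigma$? For the scale of a Brownian equation, the answer is given by Gobet's LAMN theorem [Go]. For stable noise, the following results are known, all in dimension one.

* For constant $\sigma$ and known $\alpha$, LAMN was proved by Clément and Gloter [CG1] and by Clément, Gloter and Nguyen [CGN].
* For unknown $\alpha$ and an explicit likelihood, the problem was solved for Lévy processes by Brouste and Masuda [BM], and for Ornstein–Uhlenbeck regression by Masuda [M2].
* For non-constant $\sigma$, stable quasi-likelihood estimators are asymptotically mixed normal [M1, CG2, CG3].
* Clément [C] bounded the total variation distance between the sample and an Euler-type scheme. For non-constant $\sigma$, she requires $C^3$ coefficients and jumps bounded by $1/(2\|\sigma'\|_\infty)$, which excludes stable noise. She records that efficiency "is still an open problem for a general scale coefficient" and proposes to approach it through the scheme.
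* Brouste, Denis and Ngô [BDN] proved LAMN for the scheme and deduced efficiency for (1) when $\sigma$ is constant.

We solve the problem for non-constant $\sigma$ in any dimension. Theorem 1 proves asymptotic equivalence with the scheme, with no bound on the jumps and no differentiability of the coefficients. Theorem 2 shows that its Hölder exponents are sharp. Theorem 3 is LAMN for the true likelihood, and Theorem 4 gives an efficient estimator.

The statistical argument is the one Masuda uses in the linear model [M2]. The exact likelihood is written in terms of stable residuals. A non-diagonal norming, which goes back to [BF, BM], cancels the logarithmic confounding of index and scale. Sweeting's argument [S] then derives mixed normality from convergence of the information alone.

We apply this argument to the scheme, whose likelihood is explicit. To return to $X$, we compare schemes with successive dyadic steps in Hellinger distance. This is a sewing argument in the spirit of [Gu, L, AB], combined with the Hellinger tensorisation used in [C]. It needs no estimate of the transition density of $X$.

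## 2. Setting and results

Write $H(p,q)^2=\int(\sqrt p-\sqrt q)^2$, so that $d_{TV}\le H$. The positive constants $c,C$ may change from line to line.

### 2.1 The stable family

Let $A=I\times\mathbb R\times\mathcal K$, where $I\subset(0,2)$ is an open interval and $\mathcal K$ is an open convex subset of a Euclidean space. The coordinates of $a=(\alpha,s,\kappa)\in A$ are index, log-scale and shape.

To each $a$ corresponds a strictly stable law on $\mathbb R^d$, with characteristic function $e^{-\psi_a}$, density $g_a$, Lévy measure $\nu_a$ and generator $\mathcal A_a$. Thus $\psi_a(r\xi)=r^\alpha\psi_a(\xi)$ for $r>0$, and $\psi_{(\alpha,s,\kappa)}(\xi)=\psi_{(\alpha,0,\kappa)}(e^s\xi)$. We assume throughout:

**(S)** The function $\psi_a(\xi)$ is $C^\infty$ in $(a,\xi)$ for $\xi\ne0$. We have $\nu_a(dz)=k(a,z/|z|)|z|^{-d-\alpha}dz$, with $k$ continuous and strictly positive. The map sending $(m,a)\in\mathbb R^d\times A$ to the function $\psi_a(\xi)-im\cdot\xi$ is injective and has injective differential.

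The main example is

$$\psi_a(\xi)=|e^{s}e^{\kappa}\xi|^\alpha,\qquad \kappa\text{ a traceless symmetric matrix}. \tag{2}$$

It covers (1) with isotropic $Z$ and invertible $\sigma$, by taking $e^se^\kappa=(\sigma\sigma^\top)^{1/2}$. Another example is the scalar family with skewness $\kappa\in(-1,1)$, provided $1\notin I$. Cylindrical and one-sided noises are not covered.

### 2.2 The process and the frozen chain

Let $b:\mathbb R^d\to\mathbb R^d$, $a:\mathbb R^d\to A$, and

$$Lf(x)=b(x)\cdot\nabla f(x)+\mathcal A_{a(x)}f(x).$$

**(C)** The index satisfies $0<\underline\alpha\le\alpha(x)\le\bar\alpha<2$. The function $b$ is locally $\eta$-Hölder and $a$ is locally $\gamma$-Hölder, where

$$1-\underline\alpha/2<\eta\le1,\qquad \max(1,\bar\alpha)/2<\gamma\le1 .$$

Locally Lipschitz coefficients always satisfy these inequalities. Under (C) we can fix $\rho$ with

$$\frac12<\rho\le\min\Big\{\frac{\gamma}{\max(1,\bar\alpha)},\ 1-\frac{1-\eta}{\underline\alpha}\Big\}.$$

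*Truncation at $R$* means composing the coefficients with the projection onto $\{|x|\le R\}$. Fix a starting point $x_0$, and let $P$ be the law of $X$ on $D([0,1],\mathbb R^d)$. We assume well-posedness and non-explosion in the following form.

**(W)** For each $R$, the truncated martingale problem on $C_c^\infty$, started at $x_0$, has a unique solution $P^R$. Moreover, $P=P^R$ on the event $\{\sup_{t\le1}|X_t|<R\}$.

This holds for (1) with locally Lipschitz coefficients of linear growth, by pathwise uniqueness and [K]. For symmetric jump kernels, the uniqueness in (W) follows from (S), (C) and [KKS, Theorem 3.1].

A *centring* is a family of measurable maps $m_t$ with the following property. For $|x|\le R$ and $t\le t_R$, some solution of $\dot\chi=b(\chi)$, $\chi_0=x$, satisfies

$$|m_t(x)-\chi_t|\le C_Rt^{\rho+1/\underline\alpha}. \tag{3}$$

A mollified flow is always a centring; see Section 4. The Euler map $x+tb(x)$ is one if $\rho\le1+\eta-1/\underline\alpha$.

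Put $g_t^a(z)=t^{-d/\alpha}g_a(t^{-1/\alpha}z)$. The *frozen chain* with step $t$ starts at $x_0$ and has kernel

$$Q_t(x,dy)=g_t^{a(x)}(y-m_t(x))\,dy.$$

Let $h=1/n$. Write $P^n$ for the law of $(X_h,\dots,X_{nh})$, and $Q^n$ for the law of $n$ steps of the chain with kernel $Q_h$.

We speak of the *bounded case* if $b$ is bounded, $a$ has relatively compact range in $A$, the Hölder bounds and (3) are global, and the martingale problem for $L$ has a unique solution.

**Theorem 1.** *Under (C) and (W), $d_{TV}(P^n,Q^n)\to0$. In the bounded case, for $n\ge2$,*

$$H(P^n,Q^n)\le Cn^{1/2-\rho}\log^2n,$$

*where $C$ depends only on the stable family and the bounds in the hypotheses. If $\underline\alpha=\bar\alpha\ne1$, the logarithm can be omitted.*

The bound is uniform, so the two experiments are asymptotically equivalent in Le Cam's sense over entire Hölder classes. For bounded Lipschitz coefficients, constant index and the exact flow, the rate is $n^{1/2-1/\alpha}$ if $\alpha>1$ and $n^{-1/2}$ if $\alpha<1$.

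**Theorem 2.** *Take $d=2$, the family (2), and any constant index $\alpha\in(0,2)$. Each of the following classes contains bounded coefficients for which $m_t(x)=x+tb(x)$ is the exact flow and $\limsup_n d_{TV}(P^n,Q^n)>0$:*

1. *$a$ is constant and $b$ is $(1-\alpha/2)$-Hölder;*
2. *$b$ is constant and $a$ is $\max(1,\alpha)/2$-Hölder.*

### 2.3 The parametric model

Let $\theta=(\mu,\vartheta)$ range over a product $\Theta\subset\mathbb R^p$ of two compact convex sets, and let $\theta_0$ be an interior point. The coefficients are $b(x,\mu)$ and $a(x,\vartheta)$, with centring $m_t(x,\mu)$. To include locally stable noise, we use the generator

$$L_\theta^\tau f(x)=L_\theta f(x)+\int[f(x+z)-f(x)]\,[\tau_\theta(x,z)-1]\,\nu_{a(x,\vartheta)}(dz).$$

Here $\tau\ge0$ is jointly continuous, and for some $\beta>\bar\alpha/2$,

$$|\tau_\theta(x,z)-1|\le C_R(1\wedge|z|)^\beta\qquad(|x|\le R).$$

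Stable noise corresponds to $\tau\equiv1$. Exponential tempering and smooth truncation are also allowed.

Write $a_0=a(\cdot,\vartheta_0)$ and $\alpha_0=\alpha(\cdot,\vartheta_0)$. Let $\dot b,\dot a,\dot\alpha$ denote the parameter derivatives at $\theta_0$. We assume the following, collectively called **(P)**.

* Conditions (C) and (3) hold uniformly in $\theta$.
* Condition (W) holds for each $L_\theta^\tau$, with law $P_\theta$. The truncated problems for $L_\theta$ also have unique solutions.
* The coefficients $b,a$ are $C^2$ in the parameter, with locally bounded derivatives. The first parameter derivatives are locally Hölder in $x$, with some positive exponent, uniformly in $\theta$.
* The map $v\mapsto\dot a(\cdot)v$ is injective.
* If a drift parameter $\mu$ is present, then $\alpha_0$ is constant in $x$.

**The norming.** Put $l=\log n$ and

$$B(x)v=\big(0,\ \alpha_0(x)^{-2}\dot\alpha(x)v,\ 0\big).$$

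Let $V$ be the space of those $v$ for which $B(\cdot)v=\dot a(\cdot)w$ for some $w$. This $w$ is unique, and we call it $Nv$. Since $\dot\alpha Nv=0$, we have $BNv=0$. Hence $N$ maps $V$ into $V$, and $N^2=0$.

Choose a complement $V'$ of $V$. For $u=(u_0,v+v')$ with $v\in V$ and $v'\in V'$, define

$$\varphi_nu=\Big(n^{1/2-1/\alpha_0}u_0,\ \ n^{-1/2}\big(v-lNv+v'/l\big)\Big),$$

$$J(x)u=\big(\dot b(x)u_0,\ \dot a(x)v+B(x)v'\big),\qquad J_n(x)u=J(x)u+\big(0,\ \dot a(x)v'/l\big).$$

The matrix $\varphi_n$ is invertible. The norming creates no degeneracy, because $\dot av+Bv'\equiv0$ forces $v'\in V$, and hence $v'=v=0$.

For the scalar equation (1), this recipe gives the two regimes found in [CG3]. If $\sigma$ contains an unknown constant factor, the rates are $\sqrt n$ for $\alpha$ and $\sqrt n/\log n$ for that factor. If no combination of the parameter derivatives of $\log\sigma$ equals 1, the rates are $\sqrt n\log n$ for $\alpha$ and $\sqrt n$ for the scale parameters.

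Let $S_a(\varepsilon)$ be the gradient of $\log g_a(\varepsilon-m)$ in $(m,a)$ at $m=0$, and let $\mathsf F(a)=\int S_aS_a^\top g_a$. For $1\le j\le n$, put

$$x_j=X_{(j-1)h},\qquad \varepsilon_j=n^{1/\alpha_0(x_j)}\big(X_{jh}-m_h(x_j,\mu_0)\big).$$

Finally, define

$$\Delta_n=\frac1{\sqrt n}\sum_jJ_n(x_j)^\top S_{a_0(x_j)}(\varepsilon_j),\qquad \mathcal I_n=\frac1n\sum_j\big(J_n^\top\mathsf F(a_0)J_n\big)(x_j),$$

$$\mathcal I=\int_0^1\big(J^\top\mathsf F(a_0)J\big)(X_t)\,dt.$$

**Theorem 3 (LAMN).** *Assume (P). If $u_n\to u$, then under $P_{\theta_0}$,*

$$\log\frac{dP^n_{\theta_0+\varphi_nu_n}}{dP^n_{\theta_0}}=u^\top\Delta_n-\tfrac12u^\top\mathcal I_nu+o_P(1).$$

*Moreover, $\mathcal I_n\to\mathcal I$ in probability, and $\Delta_n\to\mathcal I^{1/2}\mathcal N$ stably in law, where $\mathcal N$ is standard normal and independent of $X$.*

The matrix $\mathcal I$ is positive definite exactly when no $u\neq0$ satisfies $J(X_t)u=0$ for almost all $t$.

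Let $\ell_n(\theta)$ be the log-density of $Q_\theta^n$, evaluated at the data. This is the stable quasi-likelihood, and it does not involve $\tau$. Fix $M\ge1/\underline\alpha$, and let $\hat\theta_n$ maximise $\ell_n$ over the grid $\Theta_n=\Theta\cap n^{-M}\mathbb Z^p$.

**Theorem 4 (efficiency).** *Assume (P). Suppose that, almost surely, $\mathcal I$ is positive definite and*

$$\inf_{\mu\ne\mu_0}\int_0^1\frac{|b(X_t,\mu)-b(X_t,\mu_0)|^2}{|\mu-\mu_0|^2}dt>0,\qquad \inf_{\vartheta\ne\vartheta_0}\int_0^1\frac{|a(X_t,\vartheta)-a_0(X_t)|^2}{|\vartheta-\vartheta_0|^2}dt>0. \tag{4}$$

*Then $\varphi_n^{-1}(\hat\theta_n-\theta_0)=\mathcal I_n^{-1}\Delta_n+o_P(1)$.*

By the minimax theorem for LAMN families [J, LY], every sequence of estimators $T_n$ therefore satisfies

$$\lim_{C\to\infty}\liminf_n\sup_{|u|\le C}E_{\theta_0+\varphi_nu}\,w\big(|\varphi_n^{-1}(T_n-\theta_0)-u|\big)\ \ge\ E\,w\big(|\mathcal I^{-1/2}\mathcal N|\big)$$

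for every bounded, continuous, nondecreasing loss $w\ge0$. An estimator with the expansion in Theorem 4 attains this bound.

## 3. Stable densities

Let $K\subset A$ be compact and convex, with indices in $[\underline\alpha,\bar\alpha]$. All bounds in this section are uniform over $K$.

**Lemma 5.** *We have $g_a(u)\asymp(1+|u|)^{-d-\alpha}$. For $j+k\ge1$,*

$$|\partial_a^j\nabla^k\log g_a(u)|\le C(1+|u|)^{-k}\log^j(2+|u|).$$

*Derivatives in $(s,\kappa)$ contribute no logarithm. The matrix $\mathsf F(a)$ is continuous and positive definite.*

*Proof.* Up to a constant, the Fourier transform of $\partial_a^j\nabla^kg_a$ is $\xi^{\otimes k}\partial_a^je^{-\psi_a}$. If $j=0$, subtract a $C_c^\infty$ function equal to $\xi^{\otimes k}$ on the unit ball.

The resulting function and its derivatives decay rapidly at infinity, since $\operatorname{Re}\psi_a\ge c|\xi|^\alpha$. On the unit ball, its derivatives of order $i$ are $O(|\xi|^{\alpha+k-i}\log^j(2/|\xi|))$. Only differentiation in $\alpha$ produces logarithms. A dyadic partition of unity and integration by parts give

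$$|\partial_a^j\nabla^kg_a(u)|\le C\sum_{i\ge0}\frac{2^{-i(d+\alpha+k)}(1+i)^j}{(1+2^{-i}|u|)^{d+k+3}}\le \frac{C\log^j(2+|u|)}{(1+|u|)^{d+\alpha+k}}.$$

For the lower bound, take $\nu'=c(1+|z|)^{-d-\alpha}dz\le\nu_a$. Then $g_a$ is the convolution of a probability measure $\pi_a$ with the compound Poisson law of intensity $\nu'$. The term with no jump gives $\pi_a\le Cg_a$, so the measures $\pi_a$ are tight. The term with one jump then gives

$$g_a(u)\ge c\,(\pi_a*\nu')(u)\ge c(1+|u|)^{-d-\alpha}.$$

The bounds on $\log g_a$ and the continuity of $\mathsf F$ follow. If $v\cdot S_a\equiv0$, taking Fourier transforms and using (S) gives $v=0$. ∎

Let $t$ be small, and put $\Lambda=\log(1/t)$ and $e_t=t^\rho\Lambda^2$. By scaling,

$$g_t^a(z)\asymp\frac{t}{(t^{1/\alpha}+|z|)^{d+\alpha}},\qquad|\nabla\log g_t^a(z)|\le\frac C{t^{1/\alpha}+|z|},\qquad|\partial_a\log g_t^a(z)|\le C\big(\Lambda+\log(1+|z|)\big). \tag{5}$$

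We need three consequences. First, integrating the square root of the Fisher information along a segment gives

$$H\big(g_t^a(\cdot-m),\,g_t^{a'}\big)\le C\big(t^{-1/\underline\alpha}|m|+\Lambda|a-a'|\big). \tag{6}$$

Second, since $\rho\le1\wedge(\gamma/\alpha)$, integration in polar coordinates gives

$$\int(1\wedge|z|)^\gamma\big(\Lambda g_t^a+|\partial_ag_t^a|\big)dz\le Ce_t,\qquad\int_{|z|>1}|\partial_ag_t^a|\,dz\le Ct\Lambda. \tag{7}$$

Third, for each fixed $C_0$,

$$|z|\le1,\ \ |a'-a|\le C_0|z|^\gamma\quad\Longrightarrow\quad|g_t^{a'}(z)-g_t^a(z)|\le C\Lambda|a'-a|\,g_t^a(z). \tag{8}$$

To prove (8), use $g_t^a(z)\asymp\min(t^{-d/\alpha},t|z|^{-d-\alpha})$. If $|z|\le t^{1/\alpha}$, then $|\alpha'-\alpha|\Lambda\le C$, so $t^{-d/\alpha'}\le Ct^{-d/\alpha}$. Otherwise use $|\alpha'-\alpha|\log(1/|z|)\le C$ in the second term of the minimum. In both cases $g_t^{a'}(z)\le Cg_t^a(z)$. The same holds along the segment from $a$ to $a'$, so the last bound in (5) gives (8).

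If the index is constant and different from 1, then (6)–(8) hold with $\Lambda=1$ and $e_t=t^\rho$. Indeed, the integral in (7) then produces a logarithm only when $\gamma=\alpha$, and in that case $\rho<1$ absorbs it. With this change, the proofs below give the last assertion of Theorem 1.

## 4. The Chapman–Kolmogorov defect

Hellinger distance does not increase under a Markov kernel. Also, if two kernels are uniformly within distance $\delta$, the laws of their $k$-step paths from a common starting point satisfy

$$H\le\sqrt k\,\delta. \tag{9}$$

This holds because their Hellinger affinity is at least $(1-\delta^2/2)^k$.

**Proposition 6.** *In the bounded case, for small $t$,*

$$\sup_xH\big(Q_tQ_t(x,\cdot),\,Q_{2t}(x,\cdot)\big)\le Ce_t.$$

*Proof.* Choose $K$ to contain the range of $a$.

**Step 1: removing the drift.** As in [KKS], we use a mollified flow. Let $\tilde b$ be the mollification of $b$ at scale $t^{1/\underline\alpha}$. The choice of $\rho$ gives

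$$t\|\nabla\tilde b\|_\infty\le Ct^\rho,\qquad t\|\tilde b-b\|_\infty\le Ct^{\rho+1/\underline\alpha}. \tag{10}$$

Let $\Phi$ be the time-$t$ flow of $\tilde b$. It is a diffeomorphism with $\|D\Phi-\mathrm{Id}\|_\infty\le Ct^\rho$ and $|\Phi(x)-x|\le Ct$.

By Gronwall's inequality, every solution of $\dot\chi=b(\chi)$ stays within $Ct^{\rho+1/\underline\alpha}$ of the flow of $\tilde b$ up to time $2t$. In particular, the maps $\Phi$ form a centring. By (3), (6) and (9), we may replace $m_t$ by $\Phi$ and $m_{2t}$ by $\Phi\circ\Phi$, at a Hellinger cost of $Ct^\rho$.

Fix $x$, and put

$$\Psi(u)=\Phi(\Phi(x)+u)-\Phi(\Phi(x)),\qquad \tilde a(w)=a\big(\Phi(x)+\Psi^{-1}(w)\big).$$

After subtraction of $\Phi(\Phi(x))$, the position after two steps is $W+U'$. Here $W=\Psi(U)$ with $U\sim g_t^{a(x)}$, and given $W$, the variable $U'$ has density $g_t^{\tilde a(W)}$.

We have $|\Psi^{-1}(w)-w|\le Ct^\rho|w|$ and $\det D\Psi^{-1}=1+O(t^\rho)$. By the gradient bound in (5), the density of $W$ is $g_t^{a(x)}(1+O(t^\rho))$, uniformly. Also $|\tilde a(0)-a(x)|\le Ct^\gamma$.

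Set $g=g_t^{\tilde a(0)}$. At a further cost of $Ce_t$, it remains to compare the densities

$$G=g*g\qquad\text{and}\qquad q(y)=\int g(y-z)\,g_t^{\tilde a(y-z)}(z)\,dz,$$

where $|\tilde a(w)-\tilde a(w')|\le C(1\wedge|w-w'|)^\gamma$.

**Step 2: comparing $q$ and $G$.** Let $\alpha$ be the index of $\tilde a(0)$, and put $r=1\wedge\frac12(t^{1/\alpha}+|y|)$. Split

$$q(y)-G(y)=\int g(y-z)\big[g_t^{\tilde a(y-z)}(z)-g(z)\big]dz=D_1(y)+D_2(y)+D_3(y)$$

according to the regions $|z|>1$, $r<|z|\le1$ and $|z|\le r$.

*First region.* By Fubini's theorem and (7),

$$\|D_1\|_{L^1}\le Ct\Lambda\int(1\wedge|w|)^\gamma g(w)\,dw\le Cte_t\le Ce_t^2.$$

*Second region.* Here $|y-z|\le3|z|$ and $g(z)\le CG(y)$. By (8) and (7),

$$|D_2(y)|\le C\Lambda G(y)\int(1\wedge|w|)^\gamma g(w)\,dw\le Ce_tG(y).$$

*Third region.* Here (5) gives

$$g(y-z)\le CG(y),\qquad|g(y-z)-g(y)|\le CG(y)|z|/r.$$

Write the bracket in the integral as

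$$\big[g_t^{\tilde a(y-z)}(z)-g_t^{\tilde a(y)}(z)\big]+\omega(z),\qquad \omega=g_t^{\tilde a(y)}-g.$$

By (8) and (7), the first part contributes at most $Ce_tG(y)$. Since $\int\omega=0$, the second part contributes

$$\int_{|z|\le r}[g(y-z)-g(y)]\,\omega(z)\,dz-g(y)\int_{|z|>r}\omega(z)\,dz.$$

Because $r\le1$, we have $1\wedge(|z|/r)\le r^{-\gamma}(1\wedge|z|)^\gamma$. By (7), the modulus of this contribution is at most

$$CG(y)\,r^{-\gamma}\int(1\wedge|z|)^\gamma|\omega(z)|\,dz\le CG(y)\,r^{-\gamma}|\tilde a(y)-\tilde a(0)|\,e_t\le Ce_tG(y).$$

The last step uses $1\wedge|y|\le2r$.

We have shown that $|D_2+D_3|\le Ce_tG$. Finally,

$$(\sqrt q-\sqrt G)^2\le\min\Big\{|q-G|,\ \frac{(q-G)^2}G\Big\}\le2|D_1|+\frac{4(D_2+D_3)^2}G.$$

Integration gives $H(q,G)^2\le Ce_t^2$. ∎

## 5. Proof of Theorem 1

**Lemma 7.** *In the bounded case, suppose that $(b_k,a_k)\to(b,a)$ uniformly, with uniform constants in the hypotheses. Then the corresponding processes converge weakly to $P$. So do the step interpolations of their frozen chains, for any steps $t_k\to0$.*

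*Proof.* Let $f\in C_c^\infty$. Fourier inversion shows that $\mathcal A_af(y)$ is Lipschitz in $(a,y)\in K\times\mathbb R^d$, and that

$$\int f(y+z)g_t^a(z)\,dz=f(y)+t\mathcal A_af(y)+O(t^2)$$

uniformly. Also $m_t(x)=x+tb(x)+o(t)$ uniformly, because $\rho+1/\underline\alpha>1$. Hence both $L_kf$ and the discrete generators $t_k^{-1}(Q_{t_k}f-f)$ of the $k$-th chains converge uniformly to $Lf$.

By homogeneity, $\|L[f(\cdot/R)]\|_\infty\to0$ as $R\to\infty$. Taking $f=1$ near the origin gives compact containment. The standard martingale criteria [EK, Sections 3.9 and 4.8] now give tightness, and show that every limit solves the martingale problem for $L$. Uniqueness identifies the limit. ∎

**The bounded case.** Let $Q^{n,k}$ be the law, at the times $h,\dots,nh$, of the frozen chain with step $h2^{-k}$. Proposition 6 and (9) give

$$H(Q^{n,k},Q^{n,k+1})\le C(n2^k)^{1/2}(h2^{-k})^\rho(\log n+k)^2.$$

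Since $\rho>1/2$, the sum over $k\ge0$ is at most $Cn^{1/2-\rho}\log^2n$. Thus $Q^{n,k}$ converges in Hellinger distance as $k\to\infty$.

A solution of the martingale problem has no fixed discontinuities, so Lemma 7 identifies the limit as $P^n$. Since $Q^{n,0}=Q^n$, the bound follows.

**The general case.** Truncate at $R$. Use the given centring on $\{|x|\le R-1\}$ and the mollified flow elsewhere. The truncated model falls under the bounded case. Its frozen chain has the same law as the original one on the event that all observations lie in $\{|x|\le R-1\}$. Therefore

$$\limsup_nd_{TV}(P^n,Q^n)\le2P\Big(\sup_{t\le1}|X_t|\ge R-1\Big).$$

Let $R\to\infty$. ∎

## 6. Proof of Theorem 3

We use an elementary transfer principle. Suppose that $d_{TV}(P_i,Q_i)\le\epsilon$ for $i=0,1$. Then $dP_1/dP_0-dQ_1/dQ_0$ tends to zero in $P_0$-probability as $\epsilon\to0$, uniformly over the four measures. Indeed, their densities satisfy $E_{P_0}|q_i/p_0-p_i/p_0|\le2\epsilon$ and $E_{P_0}(p_1/p_0)\le1$.

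In Steps 1–3 the coefficients are truncated. We retain the norming $\varphi_n$ of the original model, since the identities $Bv=\dot aNv$ and $BNv=0$ survive truncation. Write $\theta_n=\theta_0+\varphi_nu_n$ and $X_t^{(n)}=X_{\lfloor nt\rfloor/n}$.

**Step 1: the likelihood of the frozen chain.** Under $Q_\theta^n$, the conditional density of $\varepsilon_j$ given the past is $g_{a'}(\cdot-m')$. With all coefficients evaluated at $x=x_j$, the parameters are

$$m'=n^{1/\alpha_0}[m_h(x,\mu)-m_h(x,\mu_0)],\qquad a'=\big(\alpha,\ s+l(\alpha_0^{-1}-\alpha^{-1}),\ \kappa\big). \tag{11}$$

Put $\delta_j(\theta)=(m',\,a'-a_0(x_j))$. We first claim that, for some $c>0$,

$$m_h(x,\mu)-m_h(x,\mu_0)=h[b(x,\mu)-b(x,\mu_0)]+O\big(h^{1+c}|\mu-\mu_0|+h^{\rho+1/\underline\alpha}\big). \tag{12}$$

Replacing the two centrings by mollified flows produces the last error term. On $[0,h]$, the difference $y$ of these flows satisfies

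$$\dot y=b(x,\mu)-b(x,\mu_0)+O(h^c|\mu-\mu_0|)+O(h^{\rho-1}|y|),$$

by (10) and the Hölder continuity of $\partial_\mu b$. Gronwall's inequality proves (12).

The derivative of $a'$ in $\vartheta$ at $\vartheta_0$ is $\dot a+lB$. The norming was chosen so that

$$(\dot a+lB)(v-lNv+v'/l)=\dot av+Bv'+\dot av'/l.$$

The second derivatives of $a'$ are $O(l)$. Combining these facts with (12) and $\rho>1/2$, we obtain

$$\delta_j(\theta_0+\varphi_nu)=n^{-1/2}J_n(x_j)u+O(n^{-1/2-c}),\qquad|u|\le l^3. \tag{13}$$

By Lemma 5, the $j$-th summand of $\ell_n(\theta_0+\varphi_nu)-\ell_n(\theta_0)$ equals

$$\delta_j^\top S_j+\tfrac12\delta_j^\top\mathsf H_j\delta_j+O\big(|\delta_j|^3\log^3(2+|\varepsilon_j|)\big),$$

where $S_j$ and $\mathsf H_j$ are the score and Hessian at $(0,a_0(x_j))$. Under $Q_{\theta_0}^n$, their conditional means are $0$ and $-\mathsf F(a_0(x_j))$. They have bounded moments of every order, as does $\log(2+|\varepsilon_j|)$. Define

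$$r_n(u)=\ell_n(\theta_0+\varphi_nu)-\ell_n(\theta_0)-u^\top\Delta_n+\tfrac12u^\top\mathcal I_nu.$$

Burkholder's inequality and (13) give, for every $k\ge2$,

$$\sup_{|u|\le l^3}\|r_n(u)\|_{L^k(Q^n_{\theta_0})}\le C_kn^{-c}, \tag{14}$$

with $c>0$ independent of $k$. Also, $\Delta_n$ is bounded in $L^2$.

**Step 2: mixed normality when $\tau\equiv1$.** Let $Y_n=dQ_{\theta_n}^n/dQ_{\theta_0}^n$. By Lemma 5 and (13), each conditional Kullback–Leibler divergence is at most $C|\delta_j|^2\le C/n$. Hence $E(Y_n\log Y_n)\le C$, and $(Y_n)$ is uniformly integrable.

Take a subsequential weak limit $(X,\Delta)$ of $(X^{(n)},\Delta_n)$ under $Q_{\theta_0}^n$. Then $\mathcal I_n$ converges jointly to $\mathcal I=\mathcal I(X)$. By Lemma 7, $X^{(n)}$ has limit law $P_{\theta_0}$ under both $Q_{\theta_0}^n$ and $Q_{\theta_n}^n$.

For bounded continuous $F$, pass to the limit in the identity

$$E_{Q^n_{\theta_n}}F(X^{(n)})=E_{Q^n_{\theta_0}}\big[F(X^{(n)})Y_n\big].$$

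This gives

$$EF(X)=E\big[F(X)\exp(u^\top\Delta-\tfrac12u^\top\mathcal Iu)\big]$$

for every $u$. Thus, given $X$, the variable $\Delta$ is $N(0,\mathcal I)$. This identifies every subsequential limit.

Theorem 1 is uniform in $\theta$, so the expansion and the joint convergence pass from $Q^n$ to $P^n$. Since $X^{(n)}\to X$ pathwise in the Skorokhod topology, the convergence of $\Delta_n$ is stable.

**Step 3: general $\tau$.** In this step, write $P_\theta$ for the law with $\tau\equiv1$ and $P_\theta^\tau$ for the general law. Let $D_\theta$ be the value at time 1 of the stochastic exponential of the integral of $\tau_\theta-1$ against the compensated jump measure of $X$.

Since $2\beta>\bar\alpha$, we have $\int(\tau_\theta-1)^2d\nu_a\le C$. The exponential is therefore a nonnegative martingale, and $E_\theta D_\theta^2\le C$. Girsanov's theorem and uniqueness give $P_\theta^\tau=D_\theta P_\theta$.

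Define $\tau^\epsilon$ by multiplying $\tau-1$ by a continuous cutoff that vanishes for $|z|\le\epsilon$ and equals 1 for $|z|\ge2\epsilon$. The corresponding density is

$$D_\theta^\epsilon(X)=\prod_{t\le1}\tau_\theta^\epsilon(X_{t-},X_t-X_{t-})\,\exp\Big(-\int_0^1\!\!\int\big(\tau_\theta^\epsilon(X_t,z)-1\big)\,\nu_{a(X_t,\vartheta)}(dz)\,dt\Big).$$

It is jointly continuous in $\theta$ and the path. The Itô isometry and Gronwall's inequality give

$$\sup_\theta E_\theta|D_\theta-D_\theta^\epsilon|^2\le C\epsilon^{2\beta-\bar\alpha}.$$

The laws $P_{\theta_n}$ are tight, and step interpolation converges to the identity uniformly on compact sets of paths. Hence the bounded continuous functional $F_\epsilon=\epsilon^{-1}\wedge D_{\theta_0}^\epsilon$ satisfies

$$\lim_{\epsilon\to0}\limsup_nE_{\theta_n}\big|D_{\theta_n}-F_\epsilon(X^{(n)})\big|=0. \tag{15}$$

The same holds with $\theta_0$ in place of $\theta_n$. In particular, $P_{\theta_n}^\tau\to P_{\theta_0}^\tau$ weakly.

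Let $\bar D_{n,\theta}$ be the $P_\theta$-conditional expectation of $D_\theta$ given the sample. By Jensen's inequality, (15) also holds for $\bar D_{n,\theta_n}$. By Step 2, $P_{\theta_0}^n$ is contiguous to $P_{\theta_n}^n$. Letting $\epsilon=\epsilon_n\to0$ slowly, we conclude that both $\bar D_{n,\theta_n}$ and $\bar D_{n,\theta_0}$ converge to $D_{\theta_0}$ in $P_{\theta_0}$-probability.

The likelihood ratio in the $\tau$-model equals that of Step 2 multiplied by $\bar D_{n,\theta_n}/\bar D_{n,\theta_0}$. This factor tends to 1 under $P_{\theta_0}^\tau$, because $D_{\theta_0}>0$ almost surely under that law. Stable convergence and convergence in probability are preserved, since $P_{\theta_0}^\tau\ll P_{\theta_0}$.

**Step 4: removing the truncation.** By (W) and the weak convergence of the truncated laws,

$$\limsup_nd_{TV}(P_{\theta_n},P_{\theta_n}^R)\le P_{\theta_0}\Big(\sup_{t\le1}|X_t|\ge R\Big).$$

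The statistics $\Delta_n$ and $\mathcal I_n$ are unchanged by truncation when $\sup_{t\le1}|X_t|\le R-1$. Apply the transfer principle and let $R\to\infty$. ∎

## 7. Proof of Theorem 4

First work under $Q_{\theta_0}^n$ with truncated coefficients. The grid has polynomially many points. Taking $k$ large in (14) therefore gives

$$\max\big\{|r_n(u)|:\ |u|\le l^3,\ \theta_0+\varphi_nu\in\Theta_n\big\}=o_P(1). \tag{16}$$

Since $n^{-M}\|\varphi_n^{-1}\|\to0$, the mesh of the grid tends to zero in the variable $u$. Comparison with the grid point nearest to $\theta_0$ gives $\ell_n(\hat\theta_n)-\ell_n(\theta_0)\ge-o_P(1)$.

Let $H_j(\theta)$ be the Hellinger distance between the two transition laws from $x_j$, with parameters $\theta$ and $\theta_0$. Their affinity is at most $e^{-H_j(\theta)^2/2}$. Successive conditioning gives

$$E\exp\Big(\tfrac12[\ell_n(\theta)-\ell_n(\theta_0)]+\tfrac12\sum_jH_j(\theta)^2\Big)\le1.$$

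A union bound over $\Theta_n$ yields $\sum_jH_j(\hat\theta_n)^2=O_P(l)$.

Next, $H_j(\theta)\ge c(1\wedge|\delta_j(\theta)|)$. For small $\delta_j$, this follows from the positive definiteness of $\mathsf F$. On compact sets away from zero, it follows from continuity and the injectivity in (S). Only location and log-scale can be unbounded, and the two laws become asymptotically singular as these diverge. Hence

$$\sum_j\big(1\wedge|\delta_j(\hat\theta_n)|^2\big)=O_P(l). \tag{17}$$

Statements (16) and (17) pass to the original law $P_{\theta_0}$ by Theorem 1, absolute continuity and localisation. We work under that law from now on, and the constants may depend on $\sup_t|X_t|$.

The difference quotients in (4) are bounded and equicontinuous in $x$ on compact sets. Their Riemann sums therefore converge uniformly in the parameter.

By (11), $|a(x_j,\vartheta)-a_0(x_j)|\le Cl(1\wedge|\delta_j(\theta)|)$. Thus (17) and (4) give

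$$|\hat\vartheta_n-\vartheta_0|=O_P(l^{3/2}/\sqrt n).$$

For the drift, suppose that $\hat\mu_n\ne\mu_0$, and put

$$\Gamma=n^{1/\alpha_0-1}|\hat\mu_n-\mu_0|,\qquad q_j=\frac{|b(x_j,\hat\mu_n)-b(x_j,\mu_0)|}{|\hat\mu_n-\mu_0|}\le C.$$

By (12), $\Gamma(q_j-Ch^c)_+\le|\delta_j(\hat\theta_n)|+Ch^\rho$. Therefore

$$(1\wedge\Gamma)^2\sum_j(q_j-Ch^c)_+^2=O_P(l).$$

By (4), the sum divided by $n$ is bounded away from zero in probability. Hence $\Gamma=O_P(\sqrt{l/n})$.

It follows that $\hat u_n=\varphi_n^{-1}(\hat\theta_n-\theta_0)$ is $O_P(l^{5/2})$, so (16) applies to it. Compare $\hat u_n$ with a grid point nearest to $u_n^*=\mathcal I_n^{-1}\Delta_n=O_P(1)$. This gives

$$(\hat u_n-u_n^*)^\top\mathcal I_n(\hat u_n-u_n^*)=o_P(1).$$

Since $\mathcal I$ is positive definite, the theorem follows. ∎

## 8. Proof of Theorem 2

The examples below satisfy (W) by [KKS, Theorem 3.1].

**Reduction to one step.** It suffices to show that, along a sequence $n=n_k\to\infty$ and with $t=1/(2n)$,

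$$\inf_xd_{TV}\big(Q_tQ_t(x,\cdot),\,Q_{2t}(x,\cdot)\big)\ge c/\sqrt n. \tag{18}$$

Indeed, take the indicator of the set where the first density exceeds the second, and centre and rescale it. This produces a function $\phi(x,y)$ with $|\phi|\le1$, whose mean is $0$ under $Q_{2t}(x,\cdot)$ and exactly $c/\sqrt n$ under $Q_tQ_t(x,\cdot)$.

Under the two corresponding chains, the statistic $n^{-1/2}\sum_j\phi(X_{(j-1)h},X_{jh})$ has means $0$ and $c$, and variances at most 1. By Cauchy–Schwarz, their total variation distance is at least $c^2/(4+2c^2)$. This distance is also at most $d_{TV}(P^n,Q^n)+d_{TV}(P^{2n},Q^{2n})$, which proves the reduction.

**A lacunary series.** For $0<r<1$, let

$$w_r(x)=\sum_{k\ge1}\lambda_k^{-r}e^{i\lambda_kx},$$

where $\lambda_1$ is large and $\sum_{j<k}\lambda_j\le\log\lambda_k$. Then $|w_r|\le1/2$, and $w_r$ is $r$-Hölder.

At stage $k$, write $\lambda=\lambda_k$. The earlier terms have total Lipschitz constant at most $\log\lambda$. The later terms sum to $O(e^{-r\lambda})$. In each example, $\lambda_k$ is a prescribed function of $n_k$, and we choose $n_k$ to grow fast enough. All error terms below are uniform in $x=(x_1,x_2)$.

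Let $U\sim g_{a(x)}$, with characteristic function $\hat g$. Put $\zeta=(1/2,1)$ and $\Xi(u)=\cos(\lambda x_1+u)-\cos\lambda x_1$. If $U$ is isotropic, then $\hat g(\zeta-e_1)=\hat g(\zeta)$. Consequently,

$$\big|E\,e^{i\zeta\cdot U}\Xi(U_1)\big|=\tfrac12|\hat g(\zeta+e_1)-\hat g(\zeta)|\ge c. \tag{19}$$

**Rough drift.** Take $\psi(\xi)=|\xi|^\alpha$, $b(x)=(0,\operatorname{Re}w_{1-\alpha/2}(x_1))$ and $\lambda=t^{-1/\alpha}$. For $f(y)=e^{i\lambda\zeta\cdot y}$,

$$|Q_tQ_tf(x)-Q_{2t}f(x)|=\hat g(\zeta)\,\big|E\,e^{i\zeta\cdot U}(e^{i\delta(U_1)}-1)\big|,$$

where

$$\delta(u)=\lambda t\operatorname{Re}\big[w_{1-\alpha/2}(x_1+u/\lambda)-w_{1-\alpha/2}(x_1)\big]=\delta_0(u)+\sqrt t\,\Xi(u)+o(t)$$

and $|\delta_0(u)|\le t|u|\log\lambda$.

The term $\delta_0$ is absorbed by the shear $U\mapsto(U_1,U_2+\delta_0(U_1))$. By Lemma 5, this shear multiplies the density by $1+O(t\log\lambda)$. Expanding $e^{i\sqrt t\,\Xi}$ and using (19) proves (18).

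**Rough scale, $\alpha\ge1$.** Take $b=0$ and $\psi_{a(x)}(\xi)=v(x_1)|\xi|^\alpha$, where $v=1+\operatorname{Re}w_{\alpha/2}$. With the same $\lambda$ and $f$,

$$|Q_tQ_tf(x)-Q_{2t}f(x)|=\hat g(\zeta)\,\big|E\,e^{i\zeta\cdot U}(e^{-|\zeta|^\alpha\delta(U_1)}-1)\big|.$$

Now $\delta(u)=v(x_1+u/\lambda)-v(x_1)=\delta_0(u)+\sqrt t\,\Xi(u)+o(t)$, with $|\delta_0(u)|\le1\wedge(|u|\lambda^{-1}\log\lambda)$. For $\alpha/2<r<1$,

$$E|\delta_0(U_1)|\le C(\lambda^{-1}\log\lambda)^r=o(\sqrt t).$$

Again (19) gives (18).

**Rough scale, $\alpha<1$.** Take $b=e_1$, $\lambda=\pi/t$, and

$$\psi_{a(x)}(\xi)=\big|\big(v_1(x_1)^{1/\alpha}\xi_1,\ v_2(x_1)^{1/\alpha}\xi_2\big)\big|^\alpha,\qquad v_1+iv_2=1+i+w_{1/2}.$$

For $f_j(y)=\exp(it^{-1/\alpha}y_j)$, $j=1,2$,

$$\begin{aligned}|Q_tQ_tf_j(x)-Q_{2t}f_j(x)|&=\Big|E\,e^{iU_j}\big(e^{-v_j(x_1+t+t^{1/\alpha}U_1)}-e^{-v_j(x_1)}\big)\Big|\\&\ge c\,|v_j(x_1+t)-v_j(x_1)|-C\,E\big(1\wedge|t^{1/\alpha}U_1|\big)^{1/2}.\end{aligned}$$

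The last expectation is $o(\sqrt t)$, because $\alpha<1$. Since $\lambda t=\pi$,

$$|w_{1/2}(x_1+t)-w_{1/2}(x_1)|=2\lambda^{-1/2}+O(t\log\lambda).$$

For every $x$, one of the two test functions therefore gives (18). ∎
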